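\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SVP}{\mathrm{SVP}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\Lr}[2]{|\!|\!|#1|\!|\!|_{#2}}

\title{On the universality of support vector proliferation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when the hard-margin support vector machine coincides with the least-norm interpolator of the labels, given $n$ examples with $d$ independent features. For Gaussian features this begins at $d\approx 2n\log n$, and Ardeshir, Sanford and Hsu hypothesized that the transition does not depend on the feature distribution. We determine exactly when this is so. For i.i.d.\ features with finite variance, the Gaussian transition holds, together with its limit law in a window of width of order $n$, if and only if $\P(|z|>u)=o(u^{-4}\log^3u)$. Otherwise no constant multiple of $n\log n$ features is enough. For tails of index $\gamma\in(2,4)$, the transition moves to $d\asymp n^{(\gamma+2)/(2\gamma-2)}$, and we find its limit law. For sub-Gaussian features we also prove universality with an arbitrary covariance spectrum.
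\end{abstract}

\section{Introduction}

The hard-margin support vector machine (SVM) and least squares fit a linear predictor by different criteria. Let $(x_1,y_1),\dots,(x_n,y_n)$ be examples in $\R^d\times\{\pm1\}$. The SVM minimizes $\|w\|$ subject to $y_ix_i^\top w\ge1$ for all $i$. The least-norm interpolator minimizes $\|w\|$ subject to $x_i^\top w=y_i$ for all $i$. Gradient descent from the origin finds the direction of the first under the logistic loss \cite{soudry}, and it finds the second under the squared loss. When $d$ is large, the two can be the same vector, so that every example lies on the margin. This event is called \emph{support vector proliferation} (SVP). It allows analyses of overparameterized regression to be applied to classification \cite{mnsbhs,hmx}.

The basic question is how many features SVP requires. Ardeshir, Sanford and Hsu \cite{ash} showed that the threshold for standard Gaussian features is $d=2n\log n$. They asked whether this threshold is universal, and they formulated a \emph{universality hypothesis}: for independent features, the probability of SVP matches the Gaussian one as $n$ and $d$ grow. Their evidence was a simulation study of six distributions. For non-Gaussian features, the available theorems locate the threshold only up to a constant factor, and they assume sub-Gaussian tails.

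This paper settles the hypothesis. It holds under a tail condition slightly weaker than a finite fourth moment, and it fails for every distribution that violates this condition.

\paragraph{Our data model.}
We use the independent features model of \cite{hmx,ash}, without its restriction on the tails. The labels are arbitrary and fixed, and
\[
x_i=\Lambda^{1/2}z_i,\qquad \Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_d)\succ0,\qquad d>n .
\]
The $n\times d$ matrix $Z$ with rows $z_i^\top$ has independent entries with mean zero and variance one. Let $s>0$ solve the first equation below, and define $p_j$ and $V$ by the other two:
\begin{equation}\label{eq:V}
\sum_{j=1}^d\frac{s\lambda_j}{1+s\lambda_j}=n,\qquad
p_j:=\frac{s\lambda_j}{1+s\lambda_j},\qquad
V:=\frac{\sum_jp_j^2}{n-\sum_jp_j^2}.
\end{equation}
For $\Lambda=I$ we have $V=n/(d-n)$. Throughout, $g$ is a standard normal variable and $\bar\Phi(t):=\P(g>t)$.

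\paragraph{Our results.}
Section~\ref{sec:iso} treats $\Lambda=I$. We show that
\begin{equation}\label{eq:law}
\P(\SVP)=\exp\bigl(-n\bar\Phi(V^{-1/2})\bigr)+o(1)
\end{equation}
whenever the tails of the entries are $o(u^{-4}\log^3u)$, and that this condition is necessary. For regularly varying tails, we give the additional term that appears in the exponent. Section~\ref{sec:general} proves \eqref{eq:law} for sub-Gaussian entries and any spectrum with $V\to0$. This range contains the whole transition, which takes place at $V\sim1/(2\log n)$.

Our starting point is the analysis of least-norm regression by Xu and Hsu \cite{xuhsu}. They treat decaying eigenvalues, for which the rescaled spectrum is unbounded. They bound the resolvent in whitened coordinates by splitting the features into a strong and a weak group, and then close a scalar fixed-point equation by leave-one-out identities. The factor $m'(0)/m(0)^2$ that multiplies the noise in their risk formula is the limit of $1+V$. We apply this method to the \emph{largest} leave-one-out prediction, which is the quantity that decides SVP. This requires the law of a prediction at probability scale $1/n$, and the joint law of $n$ dependent predictions.

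\paragraph{Related works.}
SVP was identified by Muthukumar et al.\ \cite{mnsbhs}. Hsu, Muthukumar and Xu \cite{hmx} gave the leave-one-out criterion that we use. For sub-Gaussian entries, they showed that SVP occurs when $d_\infty:=\|\lambda\|_1/\|\lambda\|_\infty$ is a large multiple of $n\log n$.

The closest work is \cite{ash}. It proves a converse for sub-Gaussian entries when $d_2:=\|\lambda\|_1^2/\|\lambda\|_2^2$ is a small multiple of $n\log n$, under the side conditions $d_\infty\gtrsim n$ and $d_\infty^2\gtrsim nd_2$. Its sharp threshold, and its bound $O(n\sqrt{\log n})$ on the width of the transition, are for isotropic Gaussian data. Sufficient conditions for SVP are also known for mixture models \cite{wt} and for kernel features \cite{kmdm}.

Montanari et al.\ \cite{mrss} prove universality of the margin and the test error of max-margin classifiers in the proportional regime. Those quantities are insensitive to a single example, whereas a single example can destroy SVP. Cheng and Montanari \cite{cm} approximate the bias and variance of ridge regression for general spectra in terms of \eqref{eq:V}. We need a version for one fixed response vector, and we prove it directly.

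Several other ingredients are adapted from earlier work. The split of a tail probability into a Gaussian part and one large summand is classical \cite{nagaev}. Lemma~\ref{lem:eig} is a small-ball argument in the manner of \cite{km}. The decoupling in Appendix~\ref{app:poisson} is in the spirit of Chen's method \cite{chen}. Separating large and small eigenvalues is also central to \cite{bllt}.

\paragraph{Notations for asymptotics.}
Limits are taken as $n\to\infty$. The dimension, spectrum and labels may depend on $n$. When we say that the entries are i.i.d., their common law is fixed. The constants $c,C>0$ may change from line to line, and they depend only on the distributional assumptions and on parameters declared fixed. We write $\|\cdot\|$ for the Euclidean and operator norms, and $\|\cdot\|_q$ for the $\ell_q$ norm.

\section{Analysis under isotropic features}\label{sec:iso}

Let $\bar F(u):=\sup_{n,i,j}\P(|z_{ij}|>u)$. This section uses the following assumptions.
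\begin{itemize}
\item[\textbf{A.1}] $\Lambda=I$ and $d/n\to\infty$.
\item[\textbf{A.2}] $\bar F(u)=o(u^{-4}\log^3u)$ as $u\to\infty$.
\item[\textbf{A.3}] The entries are i.i.d., and $\bar F$ is regularly varying with index $-\gamma$ for some $\gamma\in(2,4]$.
\end{itemize}
Assumption A.2 holds if the entries have uniformly bounded fourth moments. It does not require them to be symmetric, continuous or identically distributed.

\subsection{Main results}

The first theorem confirms the universality hypothesis under A.2.

\begin{theorem}\label{thm:univ}
Assume A.1 and A.2. Then
\[
\P(\SVP)=\exp\Bigl(-n\bar\Phi\bigl(\sqrt{d/n-1}\bigr)\Bigr)+o(1).
\]
In particular, if $d/n=2\log n-\log\log n-\log(4\pi)+1+2t+o(1)$ for a fixed $t\in\R$, then $\P(\SVP)\to\exp(-e^{-t})$.
\end{theorem}

For every distribution satisfying A.2, the threshold is therefore $2n\log n$, and the width of the transition has exact order $n$. The next theorem shows that A.2 cannot be weakened.

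\begin{theorem}\label{thm:nec}
Let $\Lambda=I$, and let the entries be i.i.d.\ with mean zero and variance one. If A.2 fails, then for every fixed $\tau>0$ and $d=\lceil\tau n\log n\rceil$,
\[
\liminf_{n\to\infty}\P(\SVP)<1 .
\]
\end{theorem}

Together, the two theorems give a dichotomy for i.i.d.\ features with finite variance. Either the Gaussian limit law holds, or no constant multiple of $n\log n$ features makes $\P(\SVP)$ tend to one. Our third theorem locates the transition for heavy tails.

\begin{theorem}\label{thm:heavy}
Assume A.1 and A.3. Then
\[
\P(\SVP)=\exp\Bigl(-n\bar\Phi\bigl(\sqrt{d/n-1}\bigr)-\tfrac12\E|g|^\gamma\cdot nd\,\bar F(d/\sqrt n)\Bigr)+o(1).
\]
In particular, suppose $\bar F(u)\sim au^{-\gamma}$ with $\gamma\in(2,4)$, and $d\sim\tau n^{(\gamma+2)/(2\gamma-2)}$ for a fixed $\tau>0$. Then
\[
\P(\SVP)\to\exp\bigl(-\tfrac a2\,\E|g|^\gamma\,\tau^{1-\gamma}\bigr).
\]
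\end{theorem}

For example, Student features with three degrees of freedom need $d$ of order $n^{5/4}$. As $\gamma$ ranges over $(2,4)$, the exponent takes every value in $(1,2)$. The transition is no longer sharp, since its width is comparable to its location.

\subsection{Proof sketch for Theorems \ref{thm:univ} and \ref{thm:heavy}}\label{sec:sketch}

We state the reduction for general $\Lambda$, because Section~\ref{sec:general} also uses it. Replacing $z_i$ by $y_iz_i$, we may assume that all labels equal $1$. Let $K:=Z\Lambda Z^\top$, and let $c_j$ be the $j$th column of $Z$. When $K$ is invertible, define
\[
\alpha:=K^{-1}\one,\qquad v:=\Lambda Z^\top\alpha,\qquad u_i:=\Lambda Z^\top K^{-1}e_i,\qquad M:=\Lambda-\Lambda Z^\top K^{-1}Z\Lambda .
\]
Thus $v$ is the least-norm interpolator in whitened coordinates. A superscript $(i)$ means that row $i$ has been deleted, and a superscript $[j]$ means that column $j$ has been deleted. Put
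\[
m_i:=z_i^\top v^{(i)},\qquad D_i:=z_i^\top M^{(i)}z_i=\frac1{(K^{-1})_{ii}},\qquad
h_{lk}:=z_l^\top u_k^{(l)},\qquad \tau_j:=c_j^\top(K^{[j]})^{-1}c_j .
\]
Block inversion and the Sherman--Morrison formula give
\begin{gather}
\alpha_i=\frac{1-m_i}{D_i},\qquad u_i=\frac{M^{(i)}z_i}{D_i},\qquad v=v^{(i)}+(1-m_i)u_i,\label{eq:row}\\
m_l-m_l^{(k)}=(1-m_k^{(l)})\,h_{lk},\label{eq:pair}\\
M_{jj}=\frac{\lambda_j}{1+\lambda_j\tau_j},\qquad (\Lambda Z^\top K^{-1}b)_j=M_{jj}\,c_j^\top(K^{[j]})^{-1}b\quad\text{for } b\in\R^n.\label{eq:col}
\end{gather}
Identity \eqref{eq:pair} is the last part of \eqref{eq:row} applied to $Z^{(l)}$. By the optimality conditions of the SVM, SVP holds if and only if $\alpha\ge0$. Hence, as observed in \cite[Lemma 1]{hmx},
\begin{equation}\label{eq:crit}
\SVP\iff\max_i m_i\le1 .
\end{equation}

Each proof specifies which submatrices of $Z$ are \emph{regular}. Regularity includes a lower bound on the Gram matrix, and all the submatrices that we use are regular on an event $\Omega$ with $\P(\Omega^c)\le e^{-cn}$. The quantities $K^{-1},\alpha,v,u_i,M$ computed from an irregular submatrix are set to zero. This keeps them independent of the deleted entries, and \eqref{eq:row}--\eqref{eq:crit} hold on $\Omega$.

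For $\Lambda=I$, the coordinates of $v^{(i)}$ are roughly normal with standard deviation $\sqrt n/d$. So $m_i$ can exceed $1$ in two ways: through a Gaussian fluctuation of variance $V$, or through one entry of $z_i$ of size about $d/\sqrt n$. These account for the two terms in Theorem~\ref{thm:heavy}. The proposition below makes this precise.

Fix $\gamma\in(2,4]$ and set
\[
\delta:=(\gamma-2)^2/10^4,\qquad q:=\gamma-\delta/10,\qquad \eta:=n^{-\delta}.
\]
Then $q/2-1\ge49\sqrt\delta\ge400\delta$. Given a sequence $\rho_J\ge0$ and a constant $A\ge1$, let
\[
\rho_G:=\bar\Phi(V^{-1/2}),\qquad \rho:=\rho_G+\rho_J,\qquad \bar\rho:=\max\{\rho,1/n\},\qquad k_0:=\min\{n,\lceil A/\rho\rceil\}.
\]
Let $\mathcal I:=\{1,\dots,k_0\}$, and note that $k_0\le(A+1)/\bar\rho$. Finally, define
\[
J_k(t):=\sum_j\P\bigl(z_{kj}v_j^{(k)}>t\mid Z^{(k)}\bigr).
\]

\begin{proposition}\label{prop}
Suppose that $V\to0$, $\rho\to0$ and $\sup\E|z_{ij}|^q\le L<\infty$. Let $\zeta\le\min\{n^{-400\delta},\,n^\delta\bar\rho\}$. Suppose that the following hold for every fixed $A$.
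\begin{itemize}
\item[(C1)] With probability tending to one, every $k\in\mathcal I$ satisfies
\begin{equation}\label{eq:G}
\bigl|\|v^{(k)}\|^2-V\bigr|\le\eta\qquad\text{and}\qquad\|v^{(k)}\|_q^q\le\zeta n^\delta .
\end{equation}
\item[(C2)] For every fixed $t>0$, $\E|J_k(t)-t^{-\gamma}\rho_J|=o(\bar\rho)$, uniformly in $k\in\mathcal I$.
\item[(C3)] Uniformly in $k\in\mathcal I$, with probability $1-o(\bar\rho)$,
\[
|m_l-m_l^{(k)}|\le\eta\,(1+|m_l^{(k)}|)\qquad\text{for all } l\in\mathcal I\setminus\{k\}.
\]
\end{itemize}
Then $\P(\SVP)=e^{-n\rho}+o(1)$.
\end{proposition}

Condition (C1) may fail with probability much larger than $1/n$. This slack is what lets us reach the optimal tail condition. The proposition is proved in Appendix~\ref{app:prop}. Appendix~\ref{app:iso} verifies its hypotheses under A.2 and under A.3, and so completes the proofs of both theorems.

\subsection{Proof of Theorem \ref{thm:nec}}

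We use two facts from Appendix~\ref{app:basic}, which require only finite variance. First, $\|v^{(i)}\|^2\le2n/d$. Second, $W_{ij}:=(d/\sqrt n)\,v^{(i)}_j$ converges in law to $g$, uniformly in $i$ and $j$.

Since A.2 fails, there is a sequence of values $u\to\infty$ along which $\varphi:=\bar F(u)\ge cu^{-4}\log^3u$. For each such $u$, take the largest $n$ with $2d/\sqrt n\le u$. Then $u\asymp\sqrt n\log n$, and so $nd\varphi\ge c'>0$.

The events $B_{ij}:=\{|z_{ij}|>u\}$ are independent, and each has probability $\varphi$. Write
\[
m_i=z_{ij}v_j^{(i)}+\sum_{j'\ne j}z_{ij'}v_{j'}^{(i)} .
\]
The last sum and $W_{ij}$ are independent of $z_{ij}$, and the sum has second moment at most $2n/d\to0$. On $B_{ij}$, the first term exceeds $2$ whenever $\operatorname{sign}(z_{ij})W_{ij}>1$. Therefore, for large $n$,
\[
\P(m_i>1\mid B_{ij})\ge\bar\Phi(1)-o(1)\ge1/7 .
\]
Choose $N_0:=\min\{nd,\lfloor1/(7\varphi)\rfloor\}$ pairs $(i,j)$, and let $x:=N_0\varphi$. For large $n$, $x$ lies in $[\min\{c',1/8\},1/7]$. Bonferroni's inequality, applied to the events $B_{ij}\cap\{m_i>1\}$, gives
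\[
\P(\max_im_i>1)\ge x/7-x^2/2\ge x/14 .
\]
The theorem now follows from \eqref{eq:crit}. \qed

\section{Analysis under general eigenvalue decay}\label{sec:general}

We now allow any spectrum, and we return to the tail assumption of \cite{hmx,ash}.
\begin{itemize}
\item[\textbf{B.1}] The entries $z_{ij}$ have uniformly bounded sub-Gaussian norms.
\item[\textbf{B.2}] The quantity $V$ in \eqref{eq:V} tends to zero.
\end{itemize}
No bound is placed on $d$, on the condition number of $\Lambda$, or on the largest eigenvalue.

\begin{theorem}\label{thm:general}
Assume B.1 and B.2. Then
\[
\P(\SVP)=\exp\bigl(-n\bar\Phi(V^{-1/2})\bigr)+o(1).
\]
In particular, $\P(\SVP)\to1$ if $\limsup 2V\log n<1$, and $\P(\SVP)\to0$ if $\liminf 2V\log n>1$.
\end{theorem}

If $d_\infty/n\to\infty$, then $p_j\sim n\lambda_j/\|\lambda\|_1$ uniformly in $j$, and so $V\sim n/d_2$. The threshold is then $d_2=2n\log n$. This closes the gap between the sufficient condition of \cite{hmx} and the necessary condition of \cite{ash}. The theorem also covers spectra with $d_\infty=O(n)$, where SVP can still occur. Polynomial decay, the setting of \cite{xuhsu}, illustrates the range of possible thresholds.

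\begin{corollary}\label{cor}
Assume B.1, $d/n\to\infty$, and $\lambda_j=j^{-\kappa}$ for a fixed $\kappa\in(0,1]$. Let $I_\kappa:=\int_0^\infty(1+x^\kappa)^{-2}dx$ for $\kappa>1/2$, and define
\[
d_*:=\begin{cases}
\dfrac{2(1-\kappa)^2}{1-2\kappa}\,n\log n&\text{if }\kappa<1/2,\\[2mm]
n\log n\,\log\log n&\text{if }\kappa=1/2,\\[1mm]
n\bigl(2I_\kappa(1-\kappa)^{1/\kappa}\log n\bigr)^{\kappa/(1-\kappa)}&\text{if }1/2<\kappa<1 .
\end{cases}
\]
Fix $\varepsilon>0$. For $\kappa<1$, $\P(\SVP)\to1$ if $d\ge(1+\varepsilon)d_*$, and $\P(\SVP)\to0$ if $d\le(1-\varepsilon)d_*$. For $\kappa=1$, the same conclusions hold if $d\ge n^{3+\varepsilon}$ and if $d\le n^{3-\varepsilon}$, respectively.
\end{corollary}

Both results are proved in Appendix~\ref{app:general}.

\section{Discussion}

For independent features with light tails, the chance that the SVM equals the least-norm interpolator depends on the distribution only through $V$. This is the variance that the interpolator incurs from fitting unit noise. SVP occurs once $V$ falls below $1/(2\log n)$. For isotropic features, the description breaks down exactly when the data matrix has a non-vanishing chance of containing an entry of size $\sqrt n\log n$. One such entry can push its example strictly beyond the margin.

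Our results have three limits. They assume $V\to0$, so they do not address $d=O(n)$, or polynomial decay with $\kappa>1$. The labels may be random, by conditioning, but they must be independent of the features. Finally, heavy tails are treated only for $\Lambda=I$. We do not know the optimal tail condition for a general spectrum, or the sharp threshold for dependent features such as those of \cite{kmdm}.

\appendix

\section{Supporting lemmas}

Let $\xi$ have independent entries with mean zero and variance one, and let $a$ be a fixed vector. Besides the standard inequalities in \cite{blm}, we use the following facts.
\begin{itemize}
\item[(F1)] (Rosenthal; Fuk--Nagaev \cite{nagaev}.) If $\E|\xi_j|^q\le L$ for all $j$, with $q>2$, then $\E|a^\top\xi|^q\le C\|a\|^q$. Moreover, for every fixed $r\ge1$ and all $t>0$,
\[
\P(|a^\top\xi|>t)\le C\bigl(\|a\|_q^q\,t^{-q}+(\|a\|/t)^{2r}\bigr).
\]
\item[(F2)] (Feller \cite{feller}.) Let $T$ be a sum of independent centered variables, each bounded in absolute value by $b$, and let $\sigma^2=\var T$. For $1\le x\le c\sigma/b$, we have $\P(T>x\sigma)=\bar\Phi(x)\exp(O(x^3b/\sigma))$, with absolute constants.
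\item[(F3)] (von Bahr--Esseen \cite{vbe}.) For martingale differences $X_i$ and $1\le r\le2$, we have $\E|\sum X_i|^r\le2\sum\E|X_i|^r$.
\item[(F4)] (Hanson--Wright \cite{rv}.) If the entries of $\xi$ are uniformly sub-Gaussian, then $(\E|\xi^\top B\xi-\tr B|^r)^{1/r}\le C\|B\|_F$ for every matrix $B$ and every fixed $r$.
\end{itemize}

\begin{lemma}\label{lem:eig}
Let $\xi_1,\dots,\xi_N\in\R^r$ be the columns of a matrix with independent, centered, unit-variance entries whose squares are uniformly integrable. There is a constant $c>0$, depending only on the modulus of uniform integrability, with the following property. Let $a_j\ge0$ have sum $a$ and satisfy $r\sum a_j^2\le ca^2$. Then, with probability at least $1-\exp(-ca^2/\sum a_j^2)$, the inequality $\sum_ja_j\xi_j\xi_j^\top\succeq(a/2)I$ holds, and it remains true after deleting any two terms.
\end{lemma}

\begin{proof}
Split each entry into a bounded centered part and a centered part of small variance. For a unit vector $\theta$, this writes $\theta^\top\xi_j$ as the sum of a variable with bounded fourth moment and a variable with small variance. Hence there is a $B$ such that $\phi(x):=\min\{x^2,B^2\}$ satisfies $\E\phi(\theta^\top\xi_j)\ge0.9$ for all $j$ and all unit $\theta$.

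The function $\phi$ is $2B$-Lipschitz and vanishes at zero. Symmetrization and contraction give
\[
\E\sup_{\|\theta\|=1}\sum_ja_j\bigl(\E\phi(\theta^\top\xi_j)-\phi(\theta^\top\xi_j)\bigr)\le CB\Bigl(r\sum_ja_j^2\Bigr)^{1/2}\le0.1a .
\]
By the bounded differences inequality, $\inf_\theta\sum_ja_j\phi(\theta^\top\xi_j)\ge0.7a$ with the stated probability. Two terms of this sum contribute at most $2B^2\max_ja_j\le2B^2\sqrt c\,a\le0.2a$.
\end{proof}

\section{Proof of Proposition \ref{prop}}\label{app:prop}

Let $G_k$ be the event \eqref{eq:G}. It depends only on $Z^{(k)}$.

\subsection{The tail of one prediction}

We first show that, uniformly in $k\in\mathcal I$ and $|t-1|\le7\eta$,
\begin{equation}\label{eq:one}
\E\Bigl[1_{G_k}\bigl|\P(m_k>t\mid Z^{(k)})-\rho\bigr|\Bigr]=o(\bar\rho).
\end{equation}
Condition on a value of $Z^{(k)}$ in $G_k$. All estimates below are uniform over such values. Write
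\[
X_j:=z_{kj}v_j^{(k)},\qquad Y_j:=X_j1_{\{|X_j|\le\eta\}},\qquad T:=\sum_jY_j,\qquad T_j:=T-Y_j .
\]
Call $j$ \emph{large} if $|X_j|>\eta$. Set $\mu:=L\zeta n^{5\delta}$, so that $\mu\ge\sum_j\E|X_j|^q/\eta^q$. Then
\[
\sum_j\P(j\text{ is large})\le\mu,\qquad \sum_j|\E Y_j|\le\mu,\qquad 0\le\|v^{(k)}\|^2-\var T\le2\mu .
\]
The two bounds on $\zeta$ give $\mu=o(\eta)$ and
\begin{equation}\label{eq:mu}
\mu\le L\,(n^\delta\bar\rho)^{9/10}(n^{-400\delta})^{1/10}n^{5\delta}=o(\bar\rho^{9/10}).
\end{equation}

We need two estimates for the truncated sums. The first is that, for large $n$ and all $j$,
\begin{equation}\label{eq:half}
\P(T_j>1/2)\le\bar\rho^{1/10}.
\end{equation}
Bernstein's inequality bounds the left side by $\exp\bigl(-(1/4-o(1))/(2V+C\eta)\bigr)$. If $V\ge\sqrt\eta$, this is at most $e^{-1/(10V)}\le\rho_G^{1/10}$. If $V<\sqrt\eta$, it is at most $1/n$.

The second estimate is
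\begin{equation}\label{eq:cramer}
\P(T>t)=\rho_G+o(\bar\rho).
\end{equation}
If $V<1/(10\log n)$, then $\P(T>t)$ and $\rho_G$ are both $o(1/n)$, the former by Bernstein's inequality. Otherwise, $x:=(t-\E T)/\sqrt{\var T}$ satisfies $x^2=1/V+O(\eta\log^2n)$. Then (F2) gives $\P(T>t)=(1+o(1))\bar\Phi(x)=(1+o(1))\rho_G$.

Now split the event $\{m_k>t\}$ according to the number of large indices. Two or more occur with probability at most $\mu^2=o(\bar\rho)$.

If $j$ is large, then $T=T_j$, and $T_j$ is independent of $X_j$. By \eqref{eq:mu} and \eqref{eq:half}, the probability that $T>t$ and some index is large is $o(\bar\rho)$. So the case of no large index contributes $\rho_G+o(\bar\rho)$, by \eqref{eq:cramer}.

The case of exactly one large index contributes
\[
\sum_j\P\bigl(|X_j|>\eta,\ X_j+T_j>t\bigr)+O(\mu^2).
\]
The part of this sum with $X_j\le1/3$ requires $T_j>1/2$, so it is $o(\bar\rho)$ by \eqref{eq:mu} and \eqref{eq:half}. Fix $\varepsilon\in(0,1/4)$. Since $V\to0$, Chebyshev's inequality gives $\max_j\P(|T_j|>\varepsilon)\to0$. Hence the part with $X_j>1/3$ lies between $J_k(1+2\varepsilon)$ and $J_k(1-2\varepsilon)$, up to an error $o(1)J_k(1/3)$.

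Taking expectations and using (C2), we find that the left side of \eqref{eq:one} is at most $C\varepsilon\bar\rho+o(\bar\rho)$. Since $\varepsilon$ is arbitrary, \eqref{eq:one} follows.

\subsection{The maximum of the predictions}\label{app:poisson}

For $k\in\mathcal I$, let $F_k$ be the event that the inequality in (C3) fails for some $l$. Define
\begin{gather*}
H_k:=\{m_k>1\},\qquad E_k:=\{m_l\le1\text{ for all }l\le k\},\qquad \tilde E_k:=\{m_l^{(k)}\le1\text{ for all }l<k\},\\
N_k:=\{|m_l^{(k)}-1|\le3\eta\text{ for some }l\in\mathcal I\setminus\{k\}\},
\end{gather*}
and let $E_0$ be the whole space. The events $\tilde E_k$ and $N_k$ depend only on $Z^{(k)}$. Outside $F_k\cup N_k$, the events $E_{k-1}$ and $\tilde E_k$ coincide.

On $N_k\setminus F_k$, some $l\in\mathcal I$ has $|m_l-1|\le6\eta$. Applying \eqref{eq:one} at $t=1\pm7\eta$ gives
\[
\P(N_k)\le\P(F_k)+\P\Bigl(\bigcup_{l\in\mathcal I}G_l^c\Bigr)+k_0\cdot o(\bar\rho)=o(1).
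\]
By \eqref{eq:one} at $t=1$, we then have $\P(N_k\cap H_k\cap G_k)=o(\bar\rho)$. Therefore, uniformly in $k$,
\begin{align*}
\P(E_{k-1}\cap H_k\cap G_k)&=\P(\tilde E_k\cap H_k\cap G_k)+o(\bar\rho)\\
&=\rho\,\P(\tilde E_k\cap G_k)+o(\bar\rho)=\rho\,\P(E_{k-1})+o(\bar\rho).
\end{align*}
The events $E_{k-1}\cap H_k$ are disjoint, so
\[
\sum_{k\in\mathcal I}\P(E_{k-1}\cap H_k\cap G_k^c)\le\P\Bigl(\bigcup_{k\in\mathcal I}G_k^c\Bigr)=o(1).
\]
It follows that $\P(E_k)=(1-\rho)\P(E_{k-1})+\epsilon_k$, where $\sum_{k\in\mathcal I}|\epsilon_k|=o(1)$. Hence
\[
\P(E_{k_0})=(1-\rho)^{k_0}+o(1)=e^{-k_0\rho}+o(1).
\]
If $n\rho\le A$, then $k_0=n$, and \eqref{eq:crit} gives the claim. If $n\rho>A$, then $k_0\rho\ge A$, so $\P(\SVP)$ and $e^{-n\rho}$ are both at most $e^{-A}+o(1)$. Letting $A\to\infty$ completes the proof. \qed

\section{Proofs of Theorems \ref{thm:univ} and \ref{thm:heavy}}\label{app:iso}

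\subsection{Bounds that need only finite variance}\label{app:basic}

Assume A.1, and assume that the squared entries are uniformly integrable. Call a submatrix regular if its Gram matrix is at least $(d/2)I$. Deleting rows preserves regularity. By Lemma~\ref{lem:eig}, outside an event of probability $e^{-cd}$, every submatrix obtained by deleting rows and at most one column is regular. This defines $\Omega$. A regular submatrix has $D_i\ge d/2$ and $M_{jj}\le1$. With our convention, every submatrix satisfies
\begin{equation}\label{eq:basic}
\|K^{-1}\|\le\frac2d,\qquad\|\alpha\|\le\frac{2\sqrt n}d,\qquad\|v\|^2\le\frac{2n}d,\qquad\|u_i\|^2\le\frac2d .
\end{equation}

\begin{lemma}\label{lem:clt}
Assume A.1, and let the entries be i.i.d.\ before multiplication by the labels. Put $W_{kj}:=(d/\sqrt n)v_j^{(k)}$ and $S_{kj}:=n^{-1/2}\sum_{i\ne k}z_{ij}$. Then $W_{kj}-S_{kj}\to0$ in probability, and $S_{kj}$ converges in law to $g$, uniformly in $k$ and $j$.
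\end{lemma}

\begin{proof}
The statement about $S_{kj}$ is Lindeberg's theorem. For the other statement, use primes for quantities computed after deleting row $k$ and column $j$.

We have $D_i'=\|z_i'\|^2-\|\Pi z_i'\|^2$, where $\Pi$ is a projection of rank less than $n$ that is independent of $z'_i$. Since $\E\|\Pi z'_i\|^2\le n=o(d)$, the weak law of large numbers gives $D_i'/d\to1$ in probability. On a regular submatrix, \eqref{eq:row} gives
\[
|d\alpha_i'-1|\le|d/D_i'-1|+2|m_i'|,\qquad d/D_i'\le2 .
\]
Also $\E(m_i')^2\le2n/d$. Thus $\E\|d\alpha'-\one\|^2=o(n)$.

Let $c$ be column $j$ with its $k$th entry removed. It is independent of $\alpha'$, so $n^{-1/2}c^\top(d\alpha'-\one)\to0$ in $L^2$. By \eqref{eq:col}, on $\Omega$ we have $W_{kj}=n^{-1/2}d\,c^\top\alpha'/(1+\tau)$, where $0\le\tau\le2\|c\|^2/d$. Since $\tau\to0$ in probability, the lemma follows.
\end{proof}

\subsection{Choice of parameters}

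Under A.2, take $\gamma=4$ and $\rho_J=0$. Under A.3, take $\rho_J=\frac12\E|g|^\gamma\,d\,\bar F(d/\sqrt n)$. In both cases the $q$th moments of the entries are uniformly bounded.

Suppose first that $d>n^3$. Chebyshev's inequality and \eqref{eq:basic} give $\P(\max_im_i>1)\le2n^2/d\to0$. Chebyshev's inequality also gives $n\rho\le Cn^2/d\to0$. So both theorems hold in this case. By passing to subsequences, we may assume $d\le n^3$ from now on.

Set $\zeta:=n^{q/2}d^{1-q}$. Then $\zeta\le n^{1-q/2}\le n^{-400\delta}$. Also $\rho_J\le C\zeta$, so $\rho\to0$. It remains to check that $\zeta\le n^\delta\bar\rho$. Under A.2 this holds because $n^{1-q/2}\le n^{\delta-1}$. Under A.3 we have $\bar F(u)\ge u^{-q-\delta/5}$ for large $u$, and $d/\sqrt n\le n^{5/2}$. Hence $\rho_J\ge c\zeta n^{-\delta/2}$, which suffices.

By \eqref{eq:col}, on $\Omega$ we have $|v_j|\le|c_j^\top\alpha^{[j]}|$ and $|(u_i)_j|\le|c_j^\top(K^{[j]})^{-1}e_i|$. Conditioning on the other columns and using (F1) and \eqref{eq:basic}, we obtain
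\begin{equation}\label{eq:lq}
\E\|v\|_q^q\le C\zeta,\qquad\E\|u_i\|_q^q\le Cd^{1-q}=C\zeta n^{-q/2}.
\end{equation}
The event $\Omega^c$ contributes only $O(e^{-cd})$ here, by \eqref{eq:basic}. The same bounds hold after deleting a row.

\subsection{Proof of (C3)}

Apply (F1) conditionally on the other rows, with $r$ a large constant. By \eqref{eq:basic} and \eqref{eq:lq},
\begin{align}
\P(|m_k|>n^\delta)&\le C\bigl(\zeta n^{-q\delta}+n^{-2r\delta}\bigr)=o(\bar\rho),\label{eq:mk}\\
\P(|h_{lk}|>n^{-3\delta})&\le C\bigl(\zeta n^{-q/2+12\delta}+(n^{6\delta}/d)^r\bigr)=o(\bar\rho/n).\notag
\end{align}
So, with probability $1-o(\bar\rho)$, the event $\Omega$ holds, $|m_k|\le n^\delta$, and $|h_{lk}|,|h_{kl}|\le n^{-3\delta}$ for all $l\ne k$. In that case, \eqref{eq:pair} with $k$ and $l$ exchanged gives
\[
|1-m_k^{(l)}|\le2n^\delta+n^{-3\delta}(1+|m_l^{(k)}|).
\]
Substituting this into \eqref{eq:pair} proves (C3).

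\subsection{Proof of (C1)}

By \eqref{eq:mk}, with probability tending to one we have $|m_k|\le n^\delta$ for all $k\in\mathcal I$. On this event and $\Omega$, \eqref{eq:row} and \eqref{eq:basic} give
\[
\max_{k\in\mathcal I}\|v-v^{(k)}\|\le Cn^{\delta-1/2},\qquad
\sum_{k\in\mathcal I}\|v-v^{(k)}\|_q^q\le Cn^{4\delta}\sum_{k}\|u_k\|_q^q .
\]
By \eqref{eq:lq}, the last expression has expectation at most $C\zeta n^{4\delta+1-q/2}=o(\zeta)$. Hence $\max_{k\in\mathcal I}\|v^{(k)}\|_q^q=O_{\rm p}(\zeta)$. It remains to show that $\|v\|^2=V+o_{\rm p}(\eta)$.

We add the rows one at a time. Let $w_i$ be the vector $v$ computed from the first $i$ rows, with $w_0=0$. Put
\[
Q_i:=\|w_i\|^2,\qquad r_i:=1-z_i^\top w_{i-1},\qquad d_i:=d-i+1 .
\]
Let $P_i$ be the projection onto the orthogonal complement of the first $i-1$ rows, and let $\tilde D_i:=z_i^\top P_iz_i$. On $\Omega$, \eqref{eq:row} gives $w_i=w_{i-1}+r_iP_iz_i/\tilde D_i$. The two summands are orthogonal, so
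\[
Q_i-Q_{i-1}=r_i^2/\tilde D_i,\qquad \tilde D_i\ge d/2 .
\]

Write $a:=q/2\in(1,2)$. Given the first $i-1$ rows, $r_i^2$ has mean $1+Q_{i-1}$ and a bounded $a$th moment. By (F3) and Doob's inequality,
\begin{equation}\label{eq:mart}
\max_{i\le n}\Bigl|\sum_{l\le i}\frac{r_l^2-1-Q_{l-1}}{d_l}\Bigr|=O_{\rm p}(n^{1/a}/d)=o_{\rm p}(\eta).
\end{equation}

Next, let $\Delta_i:=\min\{1,|\tilde D_i/d_i-1|\}$ if the first $i-1$ rows are regular, and $\Delta_i:=0$ otherwise. In the regular case, $\tr P_i=d_i$. The diagonal part of $z_i^\top P_iz_i-\tr P_i$ has $L^a$ norm $O(d^{1/a})$, by (F3). The off-diagonal part has second moment at most $2d$. Thus $\E\Delta_i^a\le Cn^{1-a}$. Since $\Delta_i\le1$ and $a/(a-1)\ge a$, H\"older's inequality gives
\[
\E[r_i^2\Delta_i]\le C(\E\Delta_i^a)^{(a-1)/a}\le Cn^{-(a-1)^2/a}=o(\eta).
\]
On $\Omega$ we have $|1/\tilde D_i-1/d_i|\le2\Delta_i/d$. Together with \eqref{eq:mart}, this shows that
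\[
Q_i=\sum_{l\le i}\frac{1+Q_{l-1}}{d_l}+o_{\rm p}(\eta)\qquad\text{uniformly in }i\le n .
\]
Without the error term, this recursion is solved by $i/(d-i+1)$. Since $\sum_{l\le n}1/d_l\le1/2$ for large $n$, the two solutions differ by at most twice the largest error. Hence $\|v\|^2=Q_n=n/(d-n+1)+o_{\rm p}(\eta)=V+o_{\rm p}(\eta)$.

\subsection{Proof of (C2)}

Let $U:=d/\sqrt n$ and $W_{kj}:=Uv_j^{(k)}$. We first prove that
\begin{equation}\label{eq:W}
\E|W_{kj}|^{\gamma+\delta/10}\le C .
\end{equation}
Use primes as in Lemma~\ref{lem:clt}. By \eqref{eq:row}, $|\alpha'_i|\le2|1-m_i'|/d$, so (F1) gives $\E\|\alpha'\|_q^q\le Cnd^{-q}$. Apply \eqref{eq:col}, and then (F1) to column $j$ with $r=3$. This gives
\[
\P(|W_{kj}|>x)\le C\bigl(n^{1-q/2}x^{-q}+x^{-6}\bigr)+e^{-cd}.
\]
Also $|W_{kj}|\le\sqrt{2d}$, by \eqref{eq:basic}. Integrating the tail up to $\sqrt{2d}$ bounds the left side of \eqref{eq:W} by $C+Cn^{1-q/2}d^{\delta/10}$. This is bounded because $d\le n^3$.

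\paragraph{Under A.2.}
We have $J_k(t)\le\sum_j\bar F(t/|v_j^{(k)}|)$, and $\max_j|v_j^{(k)}|\le\sqrt{2n/d}\to0$. Since $\bar F$ is non-increasing, we may replace $|v_j^{(k)}|$ by $\max\{|v_j^{(k)}|,1/U\}$. Then A.2 and \eqref{eq:W} give
\[
\E J_k(t)\le o(1)\,U^{-4}\log^3U\sum_j\E(1+W_{kj}^4)=o\Bigl(\frac{n^2\log^3n}{d^3}\Bigr).
\]
If $d\ge n\log n$, this is $o(1/n)$. If $d<n\log n$, it is $o(n^{-1}\log^3n)$, while $\rho_G\ge\bar\Phi(\sqrt{\log n})\ge n^{-0.6}$ for large $n$. In both cases it is $o(\bar\rho)$.

\paragraph{Under A.3.}
Put $\psi_n(w):=\P(z_{k1}w>tU)/\bar F(U)$, so that $J_k(t)=\bar F(U)\sum_j\psi_n(W_{kj})$. By regular variation,
\[
\psi_n(w)+\psi_n(-w)=\frac{\bar F(tU/|w|)}{\bar F(U)}\to(|w|/t)^\gamma
\]
uniformly on bounded sets. On each half-line, $\psi_n$ is monotone, and its increments are at most those of the displayed sum. So the functions $\psi_n$ are asymptotically equicontinuous on bounded sets. For $|w|\le\sqrt{2d}$ we have $U/|w|\ge\sqrt{d/(2n)}\to\infty$. Potter's bound \cite[Theorem 1.5.6]{bgt} therefore gives $\psi_n(w)\le C(1+|w|)^{\gamma+\delta/20}$ in this range.

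By \eqref{eq:W}, we may multiply $\psi_n$ by a fixed, even, continuous cutoff of compact support, with an arbitrarily small $L^1$ error in $d^{-1}\sum_j\psi_n(W_{kj})$. After the cutoff, Lemma~\ref{lem:clt} and equicontinuity let us replace $W_{kj}$ by $S_{kj}$. The $S_{kj}$ are i.i.d.\ in $j$ and asymptotically standard normal. The law of large numbers for bounded variables and the symmetry of $g$ now give
\[
\frac1d\sum_j\psi_n(W_{kj})\to\frac12t^{-\gamma}\,\E|g|^\gamma\qquad\text{in }L^1,
\]
uniformly in $k$. This is (C2).

Proposition~\ref{prop} now gives the main formulas of Theorems~\ref{thm:univ} and~\ref{thm:heavy}. The two limit laws follow by substitution, using $\bar\Phi(x)\sim e^{-x^2/2}/(x\sqrt{2\pi})$. \qed

\section{Proof of Theorem \ref{thm:general}}\label{app:general}

Rescaling $\Lambda$ does not affect SVP, so we assume $s=1$. Let $S:=\sum_jp_j^2$. By B.2, $S=o(n)$. We apply Proposition~\ref{prop} with $\gamma=4$, $\rho_J=0$ and $\zeta=n^{1-q/2}$.

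\subsection{A bound that does not involve the largest eigenvalue}

This step plays the role of Lemma~3 of \cite{xuhsu}. Let $H:=\{j:\lambda_j>1\}$, and let $T$ be its complement. Then $|H|\le4S=o(n)$, and $\lambda_j\le2p_j$ for $j\in T$. Let $\Omega$ be the event that the following three statements hold for $Z$ and for all matrices obtained from it by deleting at most two rows:
\begin{itemize}
\item[(a)] the Gram matrix $K$, and every $K^{[j]}$, is at least $(n/2)I$;
\item[(b)] $Z_H^\top Z_H\succeq(n/2)I$;
\item[(c)] $\|Z_T\Lambda_T^{1/2}\|^2\le Cn$.
\end{itemize}
Then $\P(\Omega^c)\le e^{-cn}$. For (a), apply Lemma~\ref{lem:eig} to the columns with weights $p_j\le\lambda_j$. For (b), apply it to the rows of $Z_H$ with unit weights. For (c), fix a unit vector $\theta$. The sum $\sum_{j\in T}\lambda_j(c_j^\top\theta)^2$ has independent sub-exponential terms, weights at most $1$, and total weight at most $2n$. Bernstein's inequality and a union bound over a $1/4$-net of the sphere give (c).

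For any $x\in\R^d$ we have $\|x_T\|^2\le x^\top\Lambda^{-1}x$ and $Z_Hx_H=Zx-Z_Tx_T$. So (b) and (c) imply
\begin{equation}\label{eq:coer}
\|x\|^2\le C\bigl(x^\top\Lambda^{-1}x+\|Zx\|^2/n\bigr)\qquad\text{for all }x\in\R^d .
\end{equation}
Call a submatrix with all $d$ columns regular if it satisfies \eqref{eq:coer} and its Gram matrix is at least $(n/2)I$. If a column has been deleted, require only the bound on the Gram matrix.

Apply \eqref{eq:coer} to $x=v$, $x=u_i$ and $x=Mb$. In the last case, use $ZM=0$ and $M\Lambda^{-1}M=M$. Since also $M\preceq\Lambda$, every regular submatrix with all $d$ columns satisfies
\begin{equation}\label{eq:det}
\|\alpha\|\le\frac2{\sqrt n},\quad\|v\|\le C,\quad\|u_i\|^2\le\frac Cn,\quad\|M\|\le C,\quad M_{jj}\le Cp_j,\quad D_i\ge\frac n2 .
\end{equation}

For a random scalar or vector $X$, write $\Lr{X}{r}:=(\E[1_\Omega\|X\|^r])^{1/r}$. The estimates below hold for every fixed $r$. By \eqref{eq:col}, \eqref{eq:det} and independence,
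\begin{equation}\label{eq:mom}
\Lr{v_j}{r}\le Cp_jn^{-1/2},\qquad\Lr{m_i}{r}\le C,\qquad\Lr{h_{lk}}{r}\le Cn^{-1/2}.
\end{equation}
The first two bounds also hold after deleting a row.

\subsection{The fixed point}

Let $t:=\tr K^{-1}$. On $\Omega$ we have $0\le\tr(K^{[j]})^{-1}-t\le2/n$, because the two inverses differ by a positive semi-definite matrix of rank at most one. So (F4) gives $\Lr{\tau_j-t}{r}\le Cn^{-1/2}$ and $\Lr{\tau_j}{r}\le C$.

By \eqref{eq:col}, $n=\tr(K^{-1}K)=\sum_jM_{jj}\tau_j$. Also $1/M_{jj}-1/p_j=\tau_j-1$, that is,
\begin{equation}\label{eq:Mp}
p_j-M_{jj}=p_jM_{jj}(\tau_j-1).
\end{equation}
Subtracting $n=\sum_jp_j$ from the first identity and using \eqref{eq:Mp}, we get
\[
\sum_j\omega_j(\tau_j-1)=0,\qquad\omega_j:=M_{jj}(1-p_j).
\]
Hence $|t-1|\le\sum_j\omega_j|\tau_j-t|/\sum_j\omega_j$. Since $M_{jj}\ge p_j/(1+\tau_j)$, the Cauchy--Schwarz inequality gives
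\[
\Bigl(\sum_j\omega_j\Bigr)^{-1}\le(n-S)^{-2}\sum_jp_j(1+\tau_j).
\]
Since also $\omega_j\le Cp_j$, the inequalities of H\"older and Minkowski give $\Lr{t-1}{r}\le Cn^{-1/2}$. Then \eqref{eq:Mp} yields
\begin{equation}\label{eq:Mjj}
\Lr{M_{jj}-p_j}{r}\le Cp_jn^{-1/2}.
\end{equation}

The matrix $M^{(i)}-M$ has rank at most one and bounded norm on $\Omega$. So \eqref{eq:Mjj} gives $\Lr{\tr M^{(i)}-n}{r}\le C\sqrt n$. By \eqref{eq:det}, $\|M^{(i)}\|_F^2\le C\tr M^{(i)}\le Cn$. Applying (F4) again,
\begin{equation}\label{eq:D}
\Lr{D_i-n}{r}\le C\sqrt n .
\end{equation}

\subsection{The norm of the interpolator}

Let $R:=\|v\|^2$ and $R^{(i)}:=\|v^{(i)}\|^2$. Both are bounded. By \eqref{eq:row}, on $\Omega$,
\[
R-R^{(i)}=2(1-m_i)\frac{z_i^\top M^{(i)}v^{(i)}}{D_i}+(1-m_i)^2\|u_i\|^2 .
\]
The vector $M^{(i)}v^{(i)}$ has bounded norm and is independent of $z_i$. Hence
\begin{equation}\label{eq:Ri}
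\Lr{R-R^{(i)}}{r}\le C/n ,
\end{equation}
and the Efron--Stein inequality gives $\var R\le C/n$.

We now compute $\E R$. Inserting or removing $1_\Omega$ changes each expectation below by $O(e^{-cn})$, by the Cauchy--Schwarz inequality. Using \eqref{eq:row}, \eqref{eq:D} and \eqref{eq:Ri},
\[
n^2\,\E\alpha_i^2=\E(1-m_i)^2+O(n^{-1/2})=1+\E R+O(n^{-1/2}).
\]
On $\Omega$ we have $\alpha^{[j]}-\alpha=v_j(K^{[j]})^{-1}c_j$, so $\Lr{\alpha^{[j]}-\alpha}{r}\le C/n$ by \eqref{eq:mom}. Together with \eqref{eq:col} and \eqref{eq:Mjj}, this gives
\[
\E[1_\Omega v_j^2]=p_j^2\bigl(\E\|\alpha^{[j]}\|^2+O(n^{-3/2})\bigr)=p_j^2\bigl(\E\|\alpha\|^2+O(n^{-3/2})\bigr).
\]
Summing over $j$, we obtain
\[
\E R=\frac Sn(1+\E R)+O(n^{-1/2}).
\]
Since $V=S/(n-S)$, this means that $\E R=V+O(n^{-1/2})$.

\subsection{Verification of (C1)--(C3)}

The mean and variance of $R$, together with \eqref{eq:Ri} for $r=4$ and a union bound, give $\max_k|R^{(k)}-V|=O_{\rm p}(n^{-1/2})$. By \eqref{eq:mom} and Minkowski's inequality,
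\[
\Lr{\,\|v^{(k)}\|_q^q\,}{r}\le CSn^{-q/2}\le C\zeta .
\]
Markov's inequality with $r>2/\delta$ and a union bound complete the proof of (C1).

For (C2), Markov's inequality gives $J_k(t)\le C\sum_j|v_j^{(k)}|^6$, which is bounded by \eqref{eq:det}. By \eqref{eq:mom}, $\E J_k(t)\le CSn^{-3}+Ce^{-cn}=o(1/n)$.

For (C3), \eqref{eq:pair} and \eqref{eq:mom} give $\Lr{m_l-m_l^{(k)}}{r}\le Cn^{-1/2}$. Markov's inequality with $r=10$ and a union bound over $l$ prove the condition. Theorem~\ref{thm:general} now follows from Proposition~\ref{prop}. \qed

\subsection{Proof of Corollary \ref{cor}}

We first note that $V$ decreases with $d$. Adding one feature replaces each $p_j$ by some $p_j'\le p_j$, where $\sum_{j\le d}(p_j-p_j')=p_{d+1}'$ and $p'_{d+1}\le p_j'$. Hence $S$ decreases by at least $(p_{d+1}')^2$. It therefore suffices to evaluate $V$ when $d/n\to\infty$ and $d/n$ is at most a power of $\log n$ (for $\kappa<1$) or a power of $n$ (for $\kappa=1$).

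Write $p_j=1/(1+(j/J)^\kappa)$, where $J=s^{1/\kappa}$, and let $X:=d/J$. Comparing sums with integrals,
\[
n=J\int_0^X\frac{dx}{1+x^\kappa}+O(1),\qquad S=J\int_0^X\frac{dx}{(1+x^\kappa)^2}+O(1).
\]
Since $n\ge d/(1+X^\kappa)$, we have $X\to\infty$. So $n/d\sim X^{-\kappa}/(1-\kappa)$ for $\kappa<1$, and $n/d\sim X^{-1}\log X$ for $\kappa=1$. Taking the ratio of the two integrals gives
\[
V\sim\frac Sn\sim\begin{cases}
\dfrac{(1-\kappa)^2}{1-2\kappa}\cdot\dfrac nd&\text{if }\kappa<1/2,\\[3mm]
\dfrac{n\log(d/n)}{2d}&\text{if }\kappa=1/2,\\[3mm]
I_\kappa(1-\kappa)^{1/\kappa}(n/d)^{(1-\kappa)/\kappa}&\text{if }1/2<\kappa<1,\\[1mm]
1/\log(d/n)&\text{if }\kappa=1 .
\end{cases}
\]
In each case $V\to0$, and by monotonicity B.2 holds for every sequence with $d/n\to\infty$. Comparing these expressions with $1/(2\log n)$ and applying Theorem~\ref{thm:general} gives the stated thresholds. \qed

\end{document}
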